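\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\dd}{\,d}

\title[A short proof of the EMN and Krasikov conjectures]
{A Short Proof of the Erd\'elyi--Magnus--Nevai and Krasikov Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33C45; Secondary 34C10, 41A17, 42C05}
\keywords{Jacobi polynomials, Bernstein-type inequalities, Sturm comparison,
Gauss--Jacobi quadrature}

\begin{document}

\begin{abstract}
For $\alpha,\beta\ge-1/2$ and $S=\alpha+\beta+1$, Bai and Li recently showed that
the orthonormal Jacobi polynomials satisfy
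\[
 (1-x)^{\alpha+1/2}(1+x)^{\beta+1/2}\,p_n^{(\alpha,\beta)}(x)^2
 \le C\max\bigl\{1,S^{1/3},S^{1/2}(n+1)^{-1/6}\bigr\}
\]
on $[-1,1]$, thereby settling conjectures of Erd\'elyi, Magnus and Nevai and of
Krasikov. We give a short, self-contained proof, which treats all parameters
together and lowers $C$ from $1.44\cdot10^{10}$ to $16$. One integration by parts
and a concavity argument bound the maximum by $2n+S$ times the angular distance
from the maximum point to the nearest zero. One Sturm comparison bounds that
distance. No earlier inequality for Jacobi polynomials is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $w_{\alpha,\beta}(x)=(1-x)^\alpha(1+x)^\beta$, and write
$p_n^{(\alpha,\beta)}$, $n\ge0$, for the orthonormal polynomials of this weight
on $[-1,1]$, taken with positive leading coefficients. We are concerned with the
size of
\begin{equation}\label{eq:Fdef}
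 F_{n,\alpha,\beta}(x)
 =(1-x)^{\alpha/2+1/4}(1+x)^{\beta/2+1/4}\bigl|p_n^{(\alpha,\beta)}(x)\bigr|.
\end{equation}
For $\alpha,\beta\ge-1/2$ this function extends continuously to $[-1,1]$, and we
identify it with its extension. Bounds for it that are independent of $n$ go back
to Bernstein in the Legendre case; the harder question is how they depend on
$\alpha$ and $\beta$. Erd\'elyi, Magnus and Nevai \cite{EMN} predicted that
\begin{equation}\label{eq:EMN}
 F_{n,\alpha,\beta}(x)^2\le C\max\bigl\{1,(\alpha^2+\beta^2)^{1/4}\bigr\}
\end{equation}
with an absolute constant $C$ (the EMN conjecture). Krasikov
\cite{KrasikovMaximum,KrasikovEMN} predicted an improvement in high degree: with
$m=\max\{\alpha,\beta\}$ and $n\ge1$,
\begin{equation}\label{eq:krasikov}
 F_{n,\alpha,\beta}(x)^2
 \le C\max\Bigl\{1,|m|^{1/3}\Bigl(1+\frac{|m|}n\Bigr)^{1/6}\Bigr\}.
\end{equation}
Both conjectures were proved by Bai and Li \cite{BaiLi}, from whom we take the
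notation
\begin{equation}\label{eq:Phi}
 S=\alpha+\beta+1,\qquad
 \Phi_n(S)=\max\Bigl\{1,S^{1/3},\frac{S^{1/2}}{(n+1)^{1/6}}\Bigr\}.
\end{equation}

\subsection*{What was known}
The paper \cite{EMN} contains \eqref{eq:EMN} with exponent $1/2$ in place of
$1/4$. On the square $|\alpha|,|\beta|\le1/2$ a much more precise inequality is
due to Chow, Gatteschi and Wong \cite{CGW}. Krasikov
\cite[Thm.~2]{KrasikovUpper} established \eqref{eq:krasikov}, with $C=3$, for
$n\ge6$ and $\alpha,\beta\ge(1+\sqrt2)/4$. His argument combines a pointwise
bound in the oscillatory region, the location of the extrema from
\cite{KrasikovMaximum}, and the unimodality of a Sonin function, the last being
verified with resultants found by computer algebra.

Bai and Li \cite[Thm.~1.1]{BaiLi} obtained
$F_{n,\alpha,\beta}\le1.2\cdot10^5\,\Phi_n(S)^{1/2}$ in the full range. They use
Krasikov's theorem as an input, together with an inequality of Haagerup and
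Schlichtkrull \cite{HS} for $n\le5$. The other parameters are reached region by
region, by contiguous relations in the interior and by hypergeometric and
gamma-function estimates near $x=\pm1$. We know of no other proof covering all
$\alpha,\beta\ge-1/2$.

\subsection*{Results}
We reprove the theorem of Bai and Li, with a smaller constant, from
orthonormality and the differential equation alone.

\begin{theorem}[The Bai--Li envelope]\label{thm:main}
Let $n\ge0$ and $\alpha,\beta\ge-1/2$. Then
\begin{equation}\label{eq:main}
 F_{n,\alpha,\beta}(x)\le4\,\Phi_n(S)^{1/2},\qquad -1\le x\le1 .
\end{equation}
\end{theorem}

\begin{corollary}[EMN and Krasikov conjectures]\label{cor:conjectures}
Inequalities \eqref{eq:EMN} and \eqref{eq:krasikov} hold with $C=28$ whenever
$\alpha,\beta\ge-1/2$.
\end{corollary}

\begin{proof}
If $m<1$, then $S<3$ and $\Phi_n(S)<\sqrt3$. If $m\ge1$, then $S\le3m$, so
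$\Phi_n(S)$ is at most $\sqrt{3m}\le\sqrt3\,(\alpha^2+\beta^2)^{1/4}$ and, for
$n\ge1$, at most $\sqrt3\,m^{1/3}(1+m/n)^{1/6}$. Finally $16\sqrt3<28$.
\end{proof}

\subsection*{Method}
Put $x=\cos\theta$, let $u(\theta)$ be the function \eqref{eq:Fdef} without the
absolute value, and let $n\ge1$. At any zero $\zeta\in(0,\pi)$ of $u$,
orthogonality gives
\[
 \int_0^\pi\frac{u(\theta)^2}{(\theta-\zeta)^2}\dd\theta\le2n+S .
\]
Choose the zero nearest to a maximum point of $|u|$, and let $\ell$ be the
distance between the two points. Between them $|u|$ is concave and so lies above
its chord. Substituting the chord in the integral yields
\[
 \max u^2\le(2n+S)\,\ell .
\]
The normalisation of $u$ has now disappeared from the problem. It remains to bound
the length of an interval on which a solution of a differential equation has no
zero, and Sturm's theorem does this to the required order.

\subsection*{Organisation}
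The differential equation is set up in \S\ref{sec:normalisation}, and the integral
inequality is proved in \S\ref{sec:moment}. In \S\ref{sec:oscillatory} we locate
the zeros and extrema and bound $\ell$. Theorem~\ref{thm:main} follows in
\S\ref{sec:proof}, and \S\ref{sec:constant} comments on the constant.

\subsection*{Acknowledgement of related work}
The closest argument known to us is in Li's proof of the
Koornwinder--Kostenko--Teschl conjecture \cite{LiKKT}. There the first peak of a
differently weighted Jacobi function is bounded by inserting a lower envelope into
an exact inverse moment centred at an endpoint. Our moment is centred at a zero
instead, and comes from the classical formula for the Gauss--Jacobi weights
(Remark~\ref{rem:gauss}). For general measures, Levin and Lubinsky \cite{LL}
relate bounds on $p_n$ to the separation of the zeros of $p_n$ and $p_{n-1}$.
The use of Sturm's theorem for Jacobi zeros is classical \cite[\S6.3]{Szego}, and
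the form $W^2-W'$ of the potential below belongs to the factorisation method
\cite{InfeldHull}. In the range of his theorem, Krasikov \cite{KrasikovMaximum}
locates the extrema more precisely than Lemma~\ref{lem:location} does.

\section{Normalisation and the differential equation}\label{sec:normalisation}

The coefficients of $p_n^{(\alpha,\beta)}$ are continuous in
$(\alpha,\beta)\in(-1,\infty)^2$, because the moments of the weight are. For fixed
$x\in(-1,1)$ both sides of \eqref{eq:main} are therefore continuous in the
parameters, and the points $x=\pm1$ follow by continuity in $x$. So we may and do
assume from now on that
\[
 a=\alpha+\tfrac12>0,\qquad b=\beta+\tfrac12>0 .
\]
Then $S=a+b$. Abbreviate $p=p_n^{(\alpha,\beta)}$ and $w=w_{\alpha,\beta}$, and
put
\[
 N=n+\frac S2,\qquad \mu=\sqrt{n(n+S)},\qquad\text{so that}\qquad
 N^2=\mu^2+\frac{S^2}4 .
\]
For $0\le\theta\le\pi$ define
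\[
 h(\theta)=(1-\cos\theta)^{a/2}(1+\cos\theta)^{b/2},\qquad
 y(\theta)=p(\cos\theta),\qquad u=hy .
\]
Thus $|u(\theta)|=F_{n,\alpha,\beta}(\cos\theta)$ and $u(0)=u(\pi)=0$. The
substitution $x=\cos\theta$ carries $u^2\dd\theta$ to the probability measure
$p^2w\dd x$.

On $(0,\pi)$ let $W=-h'/h$, that is,
\begin{equation}\label{eq:W}
 W=\frac b2\tan\frac\theta2-\frac a2\cot\frac\theta2,\qquad
 W'=\frac a{4\sin^2(\theta/2)}+\frac b{4\cos^2(\theta/2)}>0 .
\end{equation}
The function $W$ increases from $-\infty$ to $\infty$. Since $a,b\le S$,
\begin{equation}\label{eq:slope}
 W^2+\frac{S^2}4
 =\frac{a^2}{4\sin^2(\theta/2)}+\frac{b^2}{4\cos^2(\theta/2)}\le SW' .
\end{equation}
Jacobi's differential equation \cite[(4.2.1)]{Szego} is
\[
 (1-x^2)p''+\bigl(b-a-(S+1)x\bigr)p'+\mu^2p=0 .
\]
As $2W\sin\theta=b-a-S\cos\theta$, in the variable $\theta$ it reads
\begin{equation}\label{eq:ode-y}
 y''=2Wy'-\mu^2y .
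\end{equation}
Differentiating $u'=h(y'-Wy)$ now gives
\begin{equation}\label{eq:ode-u}
 u''+(q+W')u=0,\qquad q=\mu^2-W^2 .
\end{equation}

\section{An inverse moment at a zero}\label{sec:moment}

\begin{lemma}[Inverse moment]\label{lem:moment}
Let $n\ge1$, and let $\zeta\in(0,\pi)$ be a zero of $u$. Then
\begin{equation}\label{eq:moment}
 \int_0^\pi\frac{u(\theta)^2}{(\theta-\zeta)^2}\dd\theta\le2N .
\end{equation}
\end{lemma}

\begin{proof}
Put $z=\cos\zeta$ and $g(x)=p(x)/(x-z)$. This is a polynomial of degree $n-1$
with the same leading coefficient $\kappa$ as $p$. By orthonormality, a polynomial
$r=c\kappa x^n+(\text{lower terms})$ satisfies
\begin{equation}\label{eq:leading}
 \int_{-1}^1p\,r\,w\dd x=c .
\end{equation}
The function $(1-x^2)w\cdot pg$ vanishes at $\pm1$, so its derivative has integral
zero. Since
\[
 \bigl((1-x^2)w\bigr)'=\bigl(b-a-(S+1)x\bigr)w,\qquad (pg)'=g^2+2pg',
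\]
this and \eqref{eq:leading} give
\begin{align*}
 \int_{-1}^1(1-x^2)g^2w\dd x
 &=\int_{-1}^1p\,\Bigl\{\bigl((S+1)x+a-b\bigr)g+2(x^2-1)g'\Bigr\}w\dd x\\
 &=(S+1)+2(n-1)=2N-1 .
\end{align*}
Taking $r=xg$ in \eqref{eq:leading} gives $\int_{-1}^1x(x-z)g^2w\dd x=1$. The sum
of the two identities is
\begin{equation}\label{eq:exact}
 \int_{-1}^1\frac{1-xz}{(x-z)^2}\,p^2w\dd x=2N .
\end{equation}
With $x=\cos\theta$, $\sigma=(\theta+\zeta)/2$ and $\delta=(\theta-\zeta)/2$,
\[
 \frac{1-xz}{(x-z)^2}
 =\frac{\sin^2\sigma+\sin^2\delta}{4\sin^2\sigma\,\sin^2\delta}
 \ge\frac1{4\sin^2\delta}\ge\frac1{(\theta-\zeta)^2},
\]
and \eqref{eq:moment} follows.
\end{proof}

\begin{remark}\label{rem:gauss}
Since $\int(x-z)g^2w\dd x=0$, identity \eqref{eq:exact} says that
$(1-z^2)\int g^2w\dd x=2N$. It is thus equivalent to the known value
$2N/\bigl((1-z^2)p'(z)^2\bigr)$ of the Gauss--Jacobi weight at the node $z$; see
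\cite[\S15.3]{Szego}.
\end{remark}

\section{The oscillatory interval}\label{sec:oscillatory}

In this section $n\ge1$, so $\mu>0$. By \eqref{eq:W}, the set
\[
 I=\{\theta\in(0,\pi):|W(\theta)|\le\mu\}
\]
is a compact interval, and $q\ge0$ on it.

\begin{lemma}[Zeros and extrema]\label{lem:location}
All zeros of $u$ and of $u'$ in $(0,\pi)$ belong to $I$.
\end{lemma}

\begin{proof}
The function $G=h^2(\mu^2y^2-y'^2)$ vanishes at $0$ and $\pi$, and by
\eqref{eq:ode-y}
\[
 G'=2h^2\bigl\{2\mu^2yy'-W(\mu^2y^2+y'^2)\bigr\}.
\]
Here $|2\mu^2yy'|\le\mu(\mu^2y^2+y'^2)$, and $\mu^2y^2+y'^2>0$ because $y$ is a
nontrivial solution of \eqref{eq:ode-y}. Hence $G'>0$ to the left of $I$, where
$W<-\mu$, and $G'<0$ to the right of $I$, where $W>\mu$. It follows that $G>0$ on
$(0,\pi)\setminus I$. There $|y'|<\mu|y|\le|Wy|$, so neither $u=hy$ nor
$u'=h(y'-Wy)$ vanishes.
\end{proof}

We need Sturm's comparison theorem only in the following form: \emph{if
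$u''+Qu=0$, with $Q$ continuous and $Q\ge\omega^2$ on an interval $[c,d]$ of
length $\pi/\omega$, then $u$ has a zero in $[c,d]$.} Indeed, two integrations by
parts give
\[
 \int_c^d(Q-\omega^2)\,u\,\sin\bigl(\omega(\theta-c)\bigr)\dd\theta
 =-\omega\bigl(u(c)+u(d)\bigr),
\]
which is impossible if $u$ has a strict sign on $[c,d]$.

\begin{lemma}[Zero-free intervals]\label{lem:gap}
Let $J\subset I$ be a closed interval of length $\ell>0$ whose interior contains
no zero of $u$. Then $N\ell\le8\,\Phi_n(S)$.
\end{lemma}

\begin{proof}
The closed middle half of $J$ has length $\ell/2$ and contains no zero of $u$. By
Sturm's theorem, \eqref{eq:ode-u} and $W'>0$, it contains a point $\theta_1$ with
\[
 q_1:=q(\theta_1)<\frac{4\pi^2}{\ell^2}.
\]
Put $\theta_2=\theta_1+\ell/4$ if $W(\theta_1)\ge0$, and
$\theta_2=\theta_1-\ell/4$ otherwise. Then $\theta_2\in J$, so
$|W(\theta_2)|\le\mu$. On the way from $\theta_1$ to $\theta_2$ the function $|W|$
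increases at the rate $W'$. In particular $q\le q_1$ there, and \eqref{eq:slope}
gives $SW'\ge N^2-q\ge N^2-q_1$. Consequently
\[
 q_1\ge\mu\bigl(\mu-|W(\theta_1)|\bigr)
 \ge\mu\bigl(|W(\theta_2)|-|W(\theta_1)|\bigr)
 \ge\frac{\mu\ell}{4S}\,(N^2-q_1).
\]
Solving for $N^2$ and using the bound on $q_1$, we find
\begin{equation}\label{eq:cubic}
 1\le\frac{q_1}{N^2}\Bigl(1+\frac{4S}{\mu\ell}\Bigr)
 \le4\pi^2\Bigl(\frac1{(N\ell)^2}+\frac{4SN/\mu}{(N\ell)^3}\Bigr).
\end{equation}
The envelope $\Phi=\Phi_n(S)\ge1$ enters through
\[
 \Bigl(\frac{SN}\mu\Bigr)^2=S^2+\frac{S^4}{4n(n+S)}
 \le S^2+\frac{S^3}{2(n+1)}\le\frac32\,\Phi^6,
\]
which gives $4SN/\mu\le\sqrt{24}\,\Phi^3$. If $N\ell>8\Phi$, the right-hand side
of \eqref{eq:cubic} would be at most
\[
 \frac{4\pi^2(8+\sqrt{24})}{512}<\frac{39.5\cdot12.9}{512}<1,
\]
a contradiction.
\end{proof}

\section{Degree zero, and proof of Theorem~\ref{thm:main}}\label{sec:proof}

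Let $M=\max_{[0,\pi]}|u|$, attained at $\theta_0$. Since $u(0)=u(\pi)=0$, we have
$\theta_0\in(0,\pi)$ and $u'(\theta_0)=0$. The assertion to be proved is
$M^2\le16\,\Phi_n(S)$.

\begin{lemma}[Degree zero]\label{lem:degzero}
If $n=0$, then $M^2\le2\sqrt e\,\Phi_0(S)$.
\end{lemma}

\begin{proof}
Here $u$ is a constant multiple of $h$, so $(\log u^2)'=-2W$. Replacing $\theta$
by $\pi-\theta$ interchanges $a$ and $b$, and we may assume $a\le b$. From
$W(\theta_0)=0$ we get $\sin^2(\theta_0/2)=a/S\le\frac12$, so $\theta_0\le\pi/2$
and $\theta_0+\frac12<2\pi/3$. On $[\theta_0,\theta_0+\frac12]$, therefore,
\eqref{eq:W} gives $W'\le S/4+b\le2S$. Integrating twice,
\[
 u(\theta_0+s)^2\ge M^2e^{-2Ss^2},\qquad0\le s\le\tfrac12 .
\]
As $\Phi_0(S)=\max\{1,S^{1/2}\}$, it follows that $u^2\ge M^2/\sqrt e$ on an
interval of length $1/(2\Phi_0(S))$. Now use $\int_0^\pi u^2\dd\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
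By Lemma~\ref{lem:degzero} we may take $n\ge1$. Then $p$ is orthogonal to the
constants, so $u$ has a zero in $(0,\pi)$. Among these zeros let $\zeta$ be one
nearest to $\theta_0$. Let $J$ be the closed interval with endpoints $\theta_0$
and $\zeta$, and let $\ell$ be its length.

By Lemma~\ref{lem:location} both endpoints lie in $I$, so $J\subset I$. In the
interior of $J$ the function $u$ has no zero, and $|u|''=-(q+W')|u|\le0$. Thus
$|u|$ is concave on $J$, and
\[
 |u(\theta)|\ge\frac M\ell\,|\theta-\zeta|,\qquad\theta\in J .
\]
Lemma~\ref{lem:moment} gives
\[
 \frac{M^2}\ell\le\int_J\frac{u(\theta)^2}{(\theta-\zeta)^2}\dd\theta\le2N,
\]
and by Lemma~\ref{lem:gap} we conclude that $M^2\le2N\ell\le16\,\Phi_n(S)$.
\end{proof}

\section{The sharp constant}\label{sec:constant}

The constant $4$ in \eqref{eq:main} is not optimal, and Krasikov's bound is
numerically better in the range where it applies. Bai and Li \cite{BaiLi}
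conjecture that
\[
 F_{n,\alpha,\beta}(x)\le\sqrt{2/\pi}\,\max\{1,S^{1/4}\}.
\]
Theorem~\ref{thm:main} gives this inequality with $4$ in place of $\sqrt{2/\pi}$.
The conjectured value is beyond the present argument, however well $\ell$ is
estimated: for $\alpha=\beta=\frac12$ one has $u=\sqrt{2/\pi}\,\sin N\theta$ and
$2N\ell=\pi$, whereas the conjecture asks for $M^2\le2\sqrt2/\pi$.

\end{document}
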